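\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Bun}{Bun}

\numberwithin{equation}{section}

\begin{document}

\title{Infinitesimal jet spaces of $\mathrm{Bun}_G$ from Serre duality on the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group and $X$ a smooth projective curve over a field of any characteristic. A theorem of Grantcharov, announced in characteristic zero by Beilinson, Drinfeld and Ginzburg, describes the divided-power jets of $\mathrm{Bun}_G$ at a bundle without infinitesimal automorphisms by logarithmic forms on the powers of $X$. We give a short proof. A functional on the coinvariants, multiplied by a function vanishing on the diagonals, is a multilinear form on one finite-dimensional space $H^1(X,\g_P(-Nx))$. Serre duality on $X$ then produces the required form globally and in all variables at once. We also obtain a short proof of the comparison with the Fulton--MacPherson compactification.
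\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $P$ be a principal $G$-bundle on a smooth projective curve $X$, with $H^0(X,\g_P)=0$. By Serre duality, the cotangent space of $\Bun_G$ at $P$ is $H^0(X,\g_P^*\otimes\Omega_X)$. An analogue for jets of order $n$ was announced in characteristic zero in \cite{BD,BG,G}. It replaces the cotangent space by a space $\Omega_n(X)$ of sequences of logarithmic forms on $X^0,\dots,X^n$, whose residues along the diagonals are prescribed by the Lie bracket. Grantcharov \cite[Theorem 4.5]{Gr} proved that, in every characteristic, iterated residues pair $\Omega_n(X)$ perfectly with the $n$th filtered piece of the coinvariants of the vacuum module, and that $\Omega_n(X)$ is the space of divided-power $n$-jets at $P$; see also \cite{GrT}. We reprove this as Theorem \ref{main}. His second theorem \cite[Theorem 5.9]{Gr}, which compares the constructions of \cite{BD} and \cite{BG}, is our Theorem \ref{FM}.

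The proof in \cite{Gr}, modeled on \cite[Chapter 10]{BZF}, goes from local to global. It treats the punctured formal disk by operator product expansions, following \cite{BD}, and then the formal disk. Next it extends a formal solution in one variable by the strong residue theorem. Finally it extends to all of $X^n$ by a cohomological lemma, whose proof is due to Beilinson. For conformal blocks in characteristic zero, the corresponding extension is also carried out by induction on the number of variables, using propagation of vacua; see \cite{L}.

Our proof has no local stage and no extension step. Write $X\setminus x=\operatorname{Spec}A$. The bracket is $A$-bilinear, so the factors of a product of currents commute after multiplication by any $h\in A^{\otimes n}$ vanishing on the diagonals. Each factor can then be moved to either end of the product, where a relation of the coinvariants applies to it. What remains is a multilinear form on $H^1(X,\g_P(-Nx))$, that is, a tensor of global differentials. This is Lemma \ref{key}. It replaces the two local theorems and the extension lemma, and it uses no cohomology on $X^n$ for $n>1$. We also do without the uniformization theorem.

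Multiplication by $\prod(z_i-z_j)^N$ is the classical way to prove rationality of correlation functions in genus zero \cite[Section 4.5]{BZF}, and it enters the local part of \cite{Gr}. Our observation is that the whole ideal of the diagonals on the affine curve does the same job in any genus. The supporting arguments adapt known ideas, which we credit where they occur.

\subsection{} Section \ref{residues} contains two elementary lemmas, one on iterated residues at a point and one on logarithmic poles. Section \ref{jets} identifies the jet space with the dual of the coinvariants. The main theorem is proved in Section \ref{universal}. Section \ref{pullback}, on the Fulton--MacPherson compactification, depends only on Section \ref{residues}.

\section{Residues on powers of the curve}\label{residues}

Let $k$ be a field, $X$ a smooth, projective, geometrically connected curve over $k$, and $x\in X(k)$. Choose a rational function $t$ with a simple zero at $x$, and put
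$$O=k[[t]],\qquad K=k((t)),\qquad Y=X\setminus x=\operatorname{Spec}A.$$
Let $G$ be a semisimple group with Lie algebra $\g$, and let $P$ be a $G$-bundle on $X$ with a trivialization over $\operatorname{Spec}O$. Such a trivialization always exists when $k$ is algebraically closed. We write $\g_O=\g\otimes O$, $\g_K=\g\otimes K$ and $\g_{out}\subset\g_K$ for the sections of the adjoint bundle $\g_P$ over $\operatorname{Spec}O$, $\operatorname{Spec}K$ and $Y$. Tensor powers of $\g_K$, $K$ and $A$ are over $k$ and are not completed. A \emph{word} is a tensor $\xi=\xi_1\otimes\dots\otimes\xi_r\in\g_K^{\otimes r}$.

The symbol $\Omega_S$ denotes forms of top degree on $S$. Put $E=\g_P^*\otimes\Omega_X$, so that $E^{\boxtimes r}=(\g_P^*)^{\boxtimes r}\otimes\Omega_{X^r}$. The group $S_r$ acts on $E^{\boxtimes r}$ by permuting the factors, without signs, and we call its invariants \emph{symmetric}. Viewed as differential forms, these are the anti-invariants. We write $s_i$ for the transposition $(i,i+1)$.

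Let $D_{ij}=\{x_i=x_j\}\subset X^r$ and $D=\sum_{i<j}D_{ij}$. For a rational form with at most a simple pole along $D_{ij}\simeq X^{r-1}$, we normalize the sign of the Poincar\'e residue by
$$\res_{ij}\Big(\frac{f}{t_i-t_j}\,dt_1\cdots dt_r\Big)=f|_{D_{ij}}\prod_{a\neq j}dt_a.$$
If $\omega$ is such a section of $E^{\boxtimes r}$, then $\res_{ij}\omega$ has coefficients in $\g_P^*\otimes\g_P^*$ in the merged variable.

\subsection{Local residues}
The field $\mathbb K_r=k((t_1))\cdots((t_r))$ contains $k[[t_1,\dots,t_r]]$, hence also $k(X^r)$. So the rational sections of $E^{\boxtimes r}$ embed in the $\mathbb K_r$-vector space
$$\mathbb E_r=(\g^*)^{\otimes r}\otimes\mathbb K_r\,dt_1\cdots dt_r.$$
For a word $\xi$ and $\omega\in\mathbb E_r$, set
\begin{equation}\label{pairing}
\langle\xi,\omega\rangle=\Res_{t_1=0}\cdots\Res_{t_r=0}\ \omega\big(\xi_1(t_1),\dots,\xi_r(t_r)\big),
\end{equation}
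the residue in $t_r$ being taken first. We have $\langle h\xi,\omega\rangle=\langle\xi,h\omega\rangle$ for $h\in K^{\otimes r}$. The words with letters $\xi_i=a_it^{l_i}$, $a_i\in\g$, read off the coefficients of $\omega$, so the functional $\langle-,\omega\rangle$ determines $\omega$.

A functional $\mu$ on $\g_K^{\otimes r}$ is of the form $\langle-,\omega\rangle$ as soon as it has the following property.
\begin{enumerate}
\item[(C)] Given $i$ and $\xi_{i+1},\dots,\xi_r$, there is an $N$ such that $\mu(\xi)=0$ for all $\xi_i\in t^N\g_O$ and all $\xi_1,\dots,\xi_{i-1}$.
\end{enumerate}
Indeed, (C) implies that each series $\sum_l\mu(a_1t^{l_1}\otimes\dots\otimes a_rt^{l_r})\prod_it_i^{-l_i-1}$ lies in $\mathbb K_r$. These series define an $\omega\in\mathbb E_r$. The functionals $\mu$ and $\langle-,\omega\rangle$ agree on monomials and are $t$-adically continuous in each letter, so they are equal.

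Part (c) of the next lemma is the usual rule for exchanging two residues; compare \cite[Lemma 2.3]{Gr}.

\begin{lemma}\label{local}
Let $\omega\in\Gamma(Y^r,E^{\boxtimes r}(D))$.
\begin{enumerate}[(a)]
\item If $\xi_1\in\g_{out}$, then $\langle\xi,\omega\rangle=0$.
\item The form $\omega$ has no pole along $X^{r-1}\times\{x\}$ if and only if $\langle\xi,\omega\rangle=0$ for all words with $\xi_r\in\g_O$.
\item For $1\le i<r$ we have $\langle\xi,\omega\rangle-\langle s_i\xi,s_i\omega\rangle=\langle\xi,\res_{i,i+1}\omega\rangle$. Here the right side is the $(r-1)$-fold residue \eqref{pairing}, with $\xi_i$ and $\xi_{i+1}$ both evaluated in the merged variable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z=Y^{r-1}\setminus D$. Since $Z\times\{x\}$ meets no diagonal, a section regular on $Y^r\setminus D$ has Laurent coefficients in $t_r$ which are regular on $Z$. Applying this $r-1$ times, we see that the residues against $\xi_r,\dots,\xi_2$ leave a section of $E$ over $Y$. Its value on $\xi_1$ is a $1$-form on $X$ whose only pole is at $x$, so its residue is zero.

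(b) Both conditions say that $\omega$ contains no negative power of $t_r$.

(c) Write $z=t_i$, $w=t_{i+1}$, and $\omega(\xi_1,\dots,\xi_r)=f\,(z-w)^{-1}dt_1\cdots dt_r$. The two terms on the left are iterated residues of this form, and differ only in the order of $z$ and $w$. The function $f$ is a power series divided by a product of variables and of differences $t_a-t_b$ with $\{a,b\}\neq\{i,i+1\}$. All these factors are invertible in $R((t_{i+2}))\cdots((t_r))$, where $R=\mathbb K_{i-1}[[z,w]][(zw)^{-1}]$. After taking the residues in $t_r,\dots,t_{i+2}$, we are thus reduced to
$$\big(\Res_{z=0}\Res_{w=0}-\Res_{w=0}\Res_{z=0}\big)\frac{f(z,w)}{z-w}=\Res_{z=0}f(z,z),\qquad f\in R.$$
This holds because the two expansions of $(z-w)^{-1}$ differ by $\sum_{m\in\mathbf Z}z^{-m-1}w^m$.
\end{proof}

\subsection{Global residues}
For a simple graph $\Gamma$ with vertices $1,\dots,r$, let $D_\Gamma$ be the sum of the $D_{ij}$ over the edges of $\Gamma$. The sheaf of logarithmic forms used in \cite[Definition 4.1]{Gr} is
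$$\tilde\Omega_{X^r}(\log D)=\sum_{\Gamma\text{ a path through all vertices}}\Omega_{X^r}(D_\Gamma)\ \subset\ \Omega_{X^r}(D).$$
We abbreviate it to $\Lambda_r$. For $r\geq3$ the inclusion is strict, so we need a test for membership. The idea that residues should provide one appears in \cite[Remark 1]{Gr}. Our proof is by deletion and contraction, a standard method for hyperplane arrangements \cite{OT,Du}.

\begin{lemma}\label{log}
A local section $\omega$ of $\Omega_{X^r}(D)$ lies in $\Lambda_r$ if and only if $\res_{ij}\omega$ lies in $\Lambda_{r-1}$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $\Lambda_\Gamma$ be the sum of the sheaves $\Omega_{X^r}(D_F)$ over all forests $F\subset\Gamma$. We first check that $\Lambda_\Gamma=\Lambda_r$ for the complete graph. It suffices to show that $\Omega_{X^r}(D_T)\subset\Lambda_r$ for a spanning tree $T$. Choose a root, and suppose that a vertex $a$ has two children $b,c$. Let $T'$ and $T''$ be obtained by replacing the edge $ab$, respectively $ac$, by $bc$. As $D_{ab}\cap D_{ac}\subset D_{bc}$ scheme-theoretically, we have $\mathcal O(-D_{bc})\subset\mathcal O(-D_{ab})+\mathcal O(-D_{ac})$. Multiplying by $\Omega_{X^r}(D_T+D_{bc})$ gives
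$$\Omega_{X^r}(D_T)\subset\Omega_{X^r}(D_{T'})+\Omega_{X^r}(D_{T''}).$$
Both moves increase the sum of the distances to the root. So the process stops, and it stops at paths.

Let $e$ be an edge of $\Gamma$, and let $\Gamma/e$ be the contracted graph, with parallel edges merged. By adjunction, $\res_e$ maps $\Omega_{X^r}(D_F)$ onto $\Omega_{X^{r-1}}(D_{F/e})$ if the forest $F$ contains $e$, and to zero otherwise. Every forest in $\Gamma/e$ is such an $F/e$. Hence
\begin{equation}\label{contract}
\res_e\Lambda_\Gamma=\Lambda_{\Gamma/e}.
\end{equation}
In particular, sections of $\Lambda_r$ satisfy the residue condition of the lemma.

For the converse we show that a local section $\omega$ of $\Omega_{X^r}(D_\Gamma)$ satisfying the residue condition lies in $\Lambda_\Gamma$. We use induction on the number of edges, for all $r$ at once; with no edges there is nothing to prove. Pick an edge $e$. The form $\res_e\omega$ lies in $\Lambda_{r-1}$, so it has simple poles and satisfies the residue condition. Its poles lie on $D_{\Gamma/e}$, so by induction it belongs to $\Lambda_{\Gamma/e}$. By \eqref{contract} it is locally $\res_e\eta$ with $\eta\in\Lambda_\Gamma$. Now $\omega-\eta$ is a section of $\Omega_{X^r}(D_{\Gamma-e})$ satisfying the residue condition. By induction it lies in $\Lambda_{\Gamma-e}\subset\Lambda_\Gamma$.
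\end{proof}

The lemma is local, so it also holds for forms with coefficients in a vector bundle.

\section{Jets and coinvariants}\label{jets}

\subsection{Divided-power jets}
Let $\M\subset\Bun_G$ be the open substack of bundles whose adjoint bundle has no nonzero section, and assume in this section that $P\in\M$. The stack $\M$ is smooth and Deligne--Mumford, with
$$T_P\M=H^1(X,\g_P)=\g_K/(\g_{out}+\g_O).$$
The sheaf $J^{n,PD}(\M)$ of \emph{divided-power $n$-jets} is defined, \'etale locally, as the structure sheaf of the $n$th divided-power neighborhood of the diagonal. It is locally free, and its dual is the sheaf $\mathcal D_n$ of crystalline differential operators of order at most $n$. In \'etale coordinates $y_1,\dots,y_m$, the ring $\mathcal D=\bigcup\mathcal D_n$ is free as a left $\mathcal O$-module on the monomials in the commuting elements $\partial_1,\dots,\partial_m$, and $\operatorname{gr}\mathcal D=\operatorname{Sym}T_\M$. See \cite[Section 4]{BO} and \cite[Section 1.2]{BMR}. On fibers at $P$ we have
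\begin{equation}\label{jetdual}
J^{n,PD}_P(\M)=(\mathcal D_{n,P})^*.
\end{equation}

\subsection{The coinvariants}
\begin{definition}
The \emph{space of coinvariants} of the vacuum module is
$$\mathbf M^{out}=U(\g_K)\big/\big(\g_{out}U(\g_K)+U(\g_K)\g_O\big).$$
Its subspace $\mathbf M_n^{out}$ is spanned by the products of at most $n$ elements of $\g_K$.
\end{definition}

\begin{remark}
In \cite[Definition 3.2]{Gr} the two subalgebras stand on the opposite sides. The antipode $\xi_1\cdots\xi_r\mapsto(-1)^r\xi_r\cdots\xi_1$ identifies the two filtered quotients. By Lemma \ref{local}, ours is the choice that fits the order of residues in \eqref{pairing}. No transition function appears here because we work with sections of $\g_P$.
\end{remark}

Let $b_i:\g_K^{\otimes r}\to\g_K^{\otimes(r-1)}$ replace $\xi_i\otimes\xi_{i+1}$ by $[\xi_i,\xi_{i+1}]$. Let $Q_n$ be the quotient of $\bigoplus_{r=0}^n\g_K^{\otimes r}$ by the following relations on words of length $1\le r\leq n$:
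\begin{enumerate}[label=(R\arabic*)]
\item $\xi-s_i\xi=b_i\xi$ for $1\le i<r$;
\item $\xi=0$ if $\xi_1\in\g_{out}$;
\item $\xi=0$ if $\xi_r\in\g_O$.
\end{enumerate}
The map $\kappa$ below is the one familiar from the localization of the vacuum module \cite{BDH,BZF}. We include the argument to show that the characteristic plays no role.

\begin{prop}\label{coinvariants}
There are natural isomorphisms $Q_n\xrightarrow{\sim}\mathbf M_n^{out}\xrightarrow{\sim}\mathcal D_{n,P}$.
\end{prop}

\begin{proof}
Let $\pi:\widehat\M\to\M$ be the $G(O)$-torsor of trivializations over the formal disk at $x$, and let $\hat P$ be the point given by our trivialization of $P$. By the Beauville--Laszlo theorem (\cite{BL}; see \cite[Section 1.4]{Z}), valid over any field, a family of $G$-bundles on $X$ amounts to families on $Y$ and on the disk, together with an isomorphism over the punctured disk. Changing this isomorphism gives a right action of the loop group on bundles trivialized over the disk. Its derivative is a Lie algebra homomorphism $v$ from $\g_K$ to vector fields on $\widehat\M$. For $\eta\in\g_K$, the field $v(\eta)$ is regluing by $1+\epsilon\eta$. Therefore:
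\begin{itemize}
\item if $\eta\in\g_O$, then $v(\eta)$ is tangent to the fibers of $\pi$;
\item if $\eta\in\g_{out}$, then $v(\eta)$ vanishes at $\hat P$, since the regluing is undone by an automorphism over $Y$;
\item $d\pi(v(\eta)_{\hat P})$ is the class of $\eta$ in $T_P\M=\g_K/(\g_{out}+\g_O)$.
\end{itemize}

Left multiplication is a flat connection on $\mathcal D$; let $\nabla$ be its pullback to $\pi^*\mathcal D$. In coordinates, $\pi^*\mathcal D=\mathcal O_{\widehat\M}[\partial_1,\dots,\partial_m]$ and $\nabla_u=u+\sum_au(y_a)\partial_a$, where the first term differentiates the coefficients. Define
$$\kappa:U(\g_K)\to\mathcal D_P,\qquad\kappa(\xi_1\cdots\xi_r)=\big(\nabla_{v(\xi_1)}\cdots\nabla_{v(\xi_r)}1\big)(\hat P).$$
The first two properties of $v$ show that $\kappa$ kills $U(\g_K)\g_O$ and $\g_{out}U(\g_K)$. By the third, $\kappa(\xi_1\cdots\xi_r)$ has order at most $r$, and its symbol in $\operatorname{Sym}^rT_P\M$ is the product of the classes of the $\xi_i$. We obtain maps $Q_n\twoheadrightarrow\mathbf M_n^{out}\to\mathcal D_{n,P}$.

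Lift a basis of $T_P\M$ to $w_1,\dots,w_m\in\g_K$. In $Q_n$, modulo shorter words, the letters of a word commute, and so the word vanishes if any letter lies in $\g_{out}$ or in $\g_O$. Hence the ordered monomials of degree at most $n$ in the $w_a$ span $Q_n$. Their symbols show that they map to a basis of $\mathcal D_{n,P}$. Both maps are therefore bijective.
\end{proof}

\section{The universal space of logarithmic forms}\label{universal}

Write $b_i^*$ for the transpose $\g_P^*\to\g_P^*\otimes\g_P^*$ of the bracket, applied in the $i$th variable.

\begin{definition}\label{Omega}
The space $\Omega_n(X)$ consists of the sequences $(\omega_0,\dots,\omega_n)$ in which $\omega_0\in k$, each $\omega_r$ with $r\geq1$ is a symmetric global section of $(\g_P^*)^{\boxtimes r}\otimes\tilde\Omega_{X^r}(\log D)$, and
\begin{equation}\label{constraint}
\res_{i,i+1}\omega_r=b_i^*\omega_{r-1}\qquad(1\leq i<r\leq n).
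\end{equation}
\end{definition}

This is the space of \cite[Definition 4.2]{Gr}. There \eqref{constraint} is imposed only for $i=r-1$, and only on the formal neighborhood of $(x,\dots,x)$. That is equivalent, by symmetry and because a rational form is determined by its expansion.

\begin{thm}\label{main}
Suppose $H^0(X,\g_P)=0$. In any characteristic and for every $n\geq0$, the formula
$$\big(\xi_1\cdots\xi_r,\ (\omega_0,\dots,\omega_n)\big)\longmapsto\Res_{t_1=0}\cdots\Res_{t_r=0}\ \omega_r\big(\xi_1(t_1),\dots,\xi_r(t_r)\big)$$
defines a perfect pairing $\mathbf M_n^{out}\times\Omega_n(X)\to k$. Consequently
$$J_P^{n,PD}(\M)\simeq\Omega_n(X).$$
\end{thm}

The main step is the following lemma.

\begin{lemma}\label{key}
Let $\lambda\in Q_n^*$ and $1\leq r\leq n$. There is a unique $\omega_r\in\Gamma(Y^r,E^{\boxtimes r}(D))$ such that $\lambda(\xi)=\langle\xi,\omega_r\rangle$ for all $\xi\in\g_K^{\otimes r}$.
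\end{lemma}

\begin{proof}
Suppose that $\xi_i$ vanishes at $x$ to order at least the sum of the pole orders of $\xi_{i+1},\dots,\xi_r$. Using (R1), move $\xi_i$, and each bracket that it creates, to the right end. All the resulting words end in $\g_O$, so $\lambda(\xi)=0$ by (R3). Thus (C) holds, and $\lambda=\langle-,\omega_r\rangle$ on $\g_K^{\otimes r}$ for a unique series $\omega_r\in\mathbb E_r$.

Let $I\subset A^{\otimes r}$ be the ideal of $D\cap Y^r$. The subspace $I\cdot\g_K^{\otimes r}$ is stable under $S_r$. Every $b_i$ kills it, because $b_i(h\xi)=h|_{D_{i,i+1}}\cdot b_i\xi$. So by (R1),
\begin{equation}\label{commute}
\text{the restriction of $\lambda$ to $I\cdot\g_K^{\otimes r}$ is $S_r$-invariant.}
\end{equation}

Fix $h\in I$, and choose $N$ with $h\in H^0(X,\mathcal O(Nx))^{\otimes r}$. If some letter $\xi_i$ lies in $\g_{out}$, then $h\xi$ is a sum of words with $i$th letter in $\g_{out}$. By \eqref{commute} we may move the $i$th place to the front, so $\lambda(h\xi)=0$ by (R2). If some $\xi_i$ lies in $t^N\g_O$, then $h\xi$ is a sum of words with $i$th letter in $\g_O$. We move the $i$th place to the end, and $\lambda(h\xi)=0$ by (R3).

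Therefore $\xi\mapsto\lambda(h\xi)=\langle\xi,h\omega_r\rangle$ is an $r$-linear form on the finite-dimensional space
$$\g_K/(\g_{out}+t^N\g_O)=H^1(X,\g_P(-Nx)).$$
By Serre duality, the residue at $x$ identifies the dual of this space with $H^0(X,E(Nx))$. Hence
$$h\omega_r\in H^0(X,E(Nx))^{\otimes r}\subset\Gamma(Y^r,E^{\boxtimes r}).$$
Dividing by one nonzero $h$ in the field $\mathbb K_r$ shows that $\omega_r$ is a rational section. Since $h\omega_r$ is regular on $Y^r$ for every $h\in I$, it is a section of $E^{\boxtimes r}(D)$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{coinvariants} and \eqref{jetdual}, it suffices to show that \eqref{pairing} identifies $\Omega_n(X)$ with $Q_n^*$. For any sequence of forms $\omega_r\in\Gamma(Y^r,E^{\boxtimes r}(D))$, Lemma \ref{local}(c) gives
\begin{equation}\label{defect}
\langle\xi-s_i\xi,\omega_r\rangle-\langle b_i\xi,\omega_{r-1}\rangle
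=\langle s_i\xi,\ s_i\omega_r-\omega_r\rangle+\langle\xi,\ \res_{i,i+1}\omega_r-b_i^*\omega_{r-1}\rangle.
\end{equation}

For an element of $\Omega_n(X)$ the right side vanishes, so the associated functional respects (R1). It respects (R2) and (R3) by Lemma \ref{local}(a),(b). This defines a map $\Omega_n(X)\to Q_n^*$, which is injective because $\langle-,\omega_r\rangle$ determines $\omega_r$.

Conversely, let $\lambda\in Q_n^*$. Put $\omega_0=\lambda(1)$ and take $\omega_1,\dots,\omega_n$ from Lemma \ref{key}. The left side of \eqref{defect} vanishes by (R1). Replacing $\xi$ by $(t_i-t_{i+1})\xi$ kills the last term, and we get $(t_i-t_{i+1})(s_i\omega_r-\omega_r)=0$. So $\omega_r$ is symmetric. The last term of \eqref{defect} then vanishes for every $\xi$, which is \eqref{constraint}.

By (R3) and Lemma \ref{local}(b), $\omega_r$ has no pole along $\{x_r=x\}$, and by symmetry it has none along any $\{x_i=x\}$. Thus $\omega_r\in\Gamma(X^r,E^{\boxtimes r}(D))$. Finally, by \eqref{constraint} and symmetry, every $\res_{ij}\omega_r$ is the image of $\omega_{r-1}$ under a map of coefficient bundles. Lemma \ref{log} and induction on $r$ show that $\omega_r$ is a section of $(\g_P^*)^{\boxtimes r}\otimes\Lambda_r$. So $(\omega_0,\dots,\omega_n)$ lies in $\Omega_n(X)$, and it maps to $\lambda$.
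\end{proof}

\begin{remark}
The isomorphism $\Omega_n(X)\simeq Q_n^*$ used neither the semisimplicity of $G$ nor the vanishing of $H^0(X,\g_P)$. The latter enters only in Section \ref{jets}.
\end{remark}

\section{Comparison with the Fulton--MacPherson compactification}\label{pullback}

\subsection{Logarithmic forms on the resolution}
Now let $k$ be algebraically closed. We use the following facts about the compactification $p:\hat X^n\to X^n$ of \cite{FM,BG}. The variety $\hat X^n$ is smooth. The map $p$ is projective and $S_n$-equivariant, and it is an isomorphism over the locus where no three points coincide. The reduced preimage $\hat D$ of $D$ has normal crossings, with smooth components
$$\hat D_I\simeq\hat X^{[n]/I}\times\hat{\mathbf P}^I,\qquad I\subset[n],\quad|I|\geq2.$$
Here $[n]/I$ is $[n]=\{1,\dots,n\}$ with $I$ collapsed to a point, and $\hat{\mathbf P}^I\to\mathbf P^{|I|-2}$ is the analogous resolution for configurations in $\mathbf A^1$ modulo affine transformations. The other components cut out on $\hat D_I$ the boundaries of the two factors. In particular, $p:\hat D_{ij}\to D_{ij}$ is the map $\hat X^{n-1}\to X^{n-1}$, and $\hat D_J$ meets $\hat D_{ij}$ in $\hat D_{J/\{i,j\}}$ when $J\supsetneq\{i,j\}$.

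\begin{prop}\label{push}
As sheaves of rational forms, $p_*\Omega_{\hat X^n}(\log\hat D)=\tilde\Omega_{X^n}(\log D)$.
\end{prop}

\begin{proof}
The right side is locally generated by wedge products of regular forms and of forms $d\log f$, with $f$ a local equation of a diagonal. Each $p^*f$ is locally a unit times a monomial in equations of the $\hat D_I$. So these generators pull back to logarithmic forms.

Conversely, a local section $\omega$ of the left side lies in $\Omega_{X^n}(D)$, since $p$ is an isomorphism outside codimension two in $X^n$. Its residue along $\hat D_{ij}=\hat X^{n-1}$ is logarithmic, so $\res_{ij}\omega\in\Lambda_{n-1}$ by induction on $n$. Lemma \ref{log} applies.
\end{proof}

\subsection{The two sheaves}
A \emph{comb} on $I$ is an ordering $T=(i_1,\dots,i_d)$ of $I$, and it stands for the Lie monomial $[i_1,[i_2,\dots,[i_{d-1},i_d]\dots]]$. Let $b_T^*:\g_P^*\to(\g_P^*)^{\otimes I}$ be the transpose of this bracket, applied in the variable of $X^{[n]/I}$ labeled by $I$. It has constant rank. Keeping the labels of the variables, put
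$$\res_T=\res_{i_1i_2}\circ\dots\circ\res_{i_{d-1}i_d}.$$

The divisors $\hat D_{\{i_{d-1},i_d\}},\ \hat D_{\{i_{d-2},i_{d-1},i_d\}},\dots,\hat D_I$ meet in $\hat X^{[n]/I}\times\{q_T\}$ for a point $q_T\in\hat{\mathbf P}^I$. Let $\rho_T$ be the iterated residue at $q_T$ in the factor $\hat{\mathbf P}^I$. If we take the residues of a logarithmic form $p^*\omega$ along these divisors in the order listed, then each step is a residue along a diagonal of two points, and the result is $\pm\res_T\omega$. Residues along normal crossing divisors commute up to sign. So we may normalize the sign of $\rho_T$ by
\begin{equation}\label{compare}
\rho_T\Res_{\hat D_I}(p^*\omega)=\res_T\omega.
\end{equation}

\begin{lemma}\label{combs}
A global logarithmic form of top degree on $\hat{\mathbf P}^I$ which is killed by every $\rho_T$ is zero.
\end{lemma}

\begin{proof}
If $|I|=2$, the variety is a point. Otherwise the strict transform of the hyperplane $\{z_i=z_j\}\subset\mathbf P^{|I|-2}$ is $\hat{\mathbf P}^{I/\{i,j\}}$, and the residue along it vanishes by induction. The form is then regular on $\mathbf P^{|I|-2}$, hence zero.
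\end{proof}

Beilinson and Ginzburg identify these logarithmic forms with $\mathcal Lie(I)^*$ by means of residues. This turns the bracket of $\g$ into an $\mathcal O_{\hat D_I}$-linear map $\Psi_I^*$; see \cite{BG} and \cite[Section 5.2]{Gr}. Its source is the pullback of the sheaf of logarithmic forms on $\hat X^{[n]/I}$ with coefficients in $(\g_P^*)^{\boxtimes[n]/I}$. Its target is the sheaf of logarithmic forms on $\hat D_I$ with coefficients in $(\g_P^*)^{\boxtimes n}$. We use only its defining property: $\rho_T\Psi_I^*=b_T^*$ for all combs $T$ on $I$.

\begin{definition}
The sheaf $\mathcal G_n$ consists of the sections $\omega$ of $(\g_P^*)^{\boxtimes n}\otimes\tilde\Omega_{X^n}(\log D)$ such that $\res_T\omega$ has coefficients in the image of $b_T^*$ for all combs $T$. The sheaf $\hat{\mathcal G}_n$ consists of the sections of $p^*(\g_P^*)^{\boxtimes n}\otimes\Omega_{\hat X^n}(\log\hat D)$ whose residue along each $\hat D_I$ lies in the image of $\Psi_I^*$.
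\end{definition}

\subsection{The comparison}
\begin{thm}\label{FM}
In any characteristic, pullback is an isomorphism between the spaces of anti-invariant forms,
$$p^*:\Gamma(X^n,\mathcal G_n)^{-S_n}\xrightarrow{\ \sim\ }\Gamma(\hat X^n,\hat{\mathcal G}_n)^{-S_n}.$$
\end{thm}

\begin{proof}
By Proposition \ref{push} and the projection formula, the two ambient sheaves have the same global sections. We must compare the residue conditions on a symmetric section $\omega$. If $p^*\omega\in\hat{\mathcal G}_n$, then applying $\rho_T$ and \eqref{compare} shows that $\omega\in\mathcal G_n$.

For the converse we use symmetry, as in \cite[Lemma 5.7]{Gr}. Let $\omega\in\mathcal G_n$ and fix a comb $T$ on $I$. The form $\res_T\omega$ is logarithmic on $\hat X^{[n]/I}$, and $b_T^*$ has constant rank. So locally on $\hat X^{[n]/I}$ we can write $\res_T\omega=b_T^*\alpha$ with $\alpha$ logarithmic. The permutations of $I$ fix $\omega$, act trivially on $\hat X^{[n]/I}$ and on $\alpha$, and permute the combs on $I$ transitively. Hence $\res_{T'}\omega=b_{T'}^*\alpha$, with the same $\alpha$, for every comb $T'$ on $I$. By \eqref{compare}, every $\rho_{T'}$ kills $\Res_{\hat D_I}(p^*\omega)-\Psi_I^*\alpha$. This difference is zero by Lemma \ref{combs}, applied on each fiber $\hat{\mathbf P}^I$.
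\end{proof}

\begin{remark}
This isomorphism is the identity on rational forms, and by \eqref{compare} it preserves iterated residues. It therefore remains an isomorphism if one also imposes symmetry conditions on the residues, as in \cite{G} and \cite[Definition 5.5]{Gr}. The proof does not require $[\g,\g]=\g$, which fails for $\mathrm{PGL}_\ell$ in characteristic $\ell$.
\end{remark}

\end{document}
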